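\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\qc{\mathrm{qc}}
\newcommand\rc{\mathrm{rc}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Id{\mathrm{Id}}
\newcommand\dist{\mathrm{dist}}
\newcommand\sym{\mathrm{sym}\,}
\newcommand\dd{\,\mathrm{d}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\calP{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large The bulk energy density of a vectorial cohesive fracture model}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.85\textwidth}
The bulk density in the $\Gamma$-limit of the cohesive phase-field model of Conti, Focardi and Iurlano is the quasiconvex envelope of $\Psi\wedge\ell\Psi^{1/2}$, where $\Psi$ is the elastic energy. It has linear growth and is not convex, so polyconvexity cannot identify it. We determine it exactly, in terms of one scalar ordinary differential equation, for $\Psi(\xi)=|\xi|^2$ at all matrices of rank at most two, for a frame-indifferent membrane energy, for planar isotropic linear elasticity with nonnegative Poisson ratio, and for $\dist^2(\cdot,\SO(2))$ in tension. In these cases it agrees with the rank-one convex envelope. The lower bound uses the recently proved quasiconvexity of the Burkholder--\v Sver\'ak integrand, and the upper bound uses laminates of infinite order.
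\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

In cohesive fracture the cost of a crack depends on its opening, and many small cracks compete with elastic strain \cite{Bar,BFM}. For a deformation $u:\Omega\subset\R^n\to\R^m$ this leads to energies
\begin{equation}\label{e:limit}
\int_\Omega W(\nabla u)\dd x+\int_\Omega W^\infty(\mathrm dD^cu)+\int_{J_u}g([u],\mathrm n_u)\dd\mathcal H^{n-1},
\end{equation}
where $D^cu$ is the Cantor part of the derivative and $J_u$ is the jump set, with normal $\mathrm n_u$. The density $W$ determines which homogeneous strains the material sustains elastically and how it responds beyond them.

In computations \eqref{e:limit} is replaced by a phase-field energy. Conti, Focardi and Iurlano \cite{CFI16,CFI24} introduced the functionals
\begin{equation}\label{e:pf}
\int_\Omega\Big(\Big(1\wedge\frac{\eps\ell^2v^2}{(1-v)^2}\Big)\Psi(\nabla u)+\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2\Big)\dd x,
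\end{equation}
with a damage variable $v\in[0,1]$, a yield stress $\ell>0$ and an elastic energy $\Psi$ of quadratic growth. They proved that \eqref{e:pf} $\Gamma$-converges to an energy \eqref{e:limit} whose bulk density is the quasiconvex envelope
\begin{equation}\label{e:h}
W=h^\qc,\qquad h:=\Psi\wedge\ell\Psi^{1/2}.
\end{equation}
If $\Psi(\xi)/|\xi|^2\to1$ at infinity, the other two densities are known: $W^\infty=\ell|\cdot|$, and $g$ is the cohesive law of the scalar model.

The bulk density was left undetermined even for $\Psi(\xi)=|\xi|^2$. In that case $h^\qc$ lies strictly above the convex envelope at every matrix of rank at least two with $|\xi|>\ell/2$ \cite[Lemma 2.5]{CFI24}. A polyconvex function of linear growth is convex, so the usual method for lower bounds fails. This led to the expectation in \cite[Section 2.2]{CFI24} that $h^\qc$ would mostly be accessible only numerically. Colasanto \cite{Col} has since extended the $\Gamma$-convergence result to general degradation functions, and has found a class of them for which no relaxation occurs. That class does not contain \eqref{e:pf}.

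In this paper we compute $h^\qc$. To describe the result, let $\Psi(\xi)=|\xi|^2$ and $\ell=1$, and let $\xi\in\R^{m\times n}$ have rank at most two, with leading singular values $a\ge b$. Two curves
\[
E(t)=(a_E(t),b_E(t)),\qquad P(t)=(a_P(t),b_P(t)),\qquad 0<t\le t_*,
\]
divide the sector $a\ge b\ge0$ into three regions. They are given explicitly by the solution of one first-order equation, see \eqref{e:ode}. Inside the first curve $h^\qc(\xi)=|\xi|^2$, beyond the second $h^\qc(\xi)=|\xi|$, and between them
\begin{equation}\label{e:intro}
h^\qc(\xi)=a-\frac14+\int_0^{t_*}\big(a_P(t)-a\big)_+\big(b-b_E(t)\big)_+\dd t.
\end{equation}
Here $a-\frac14$ is the value in the scalar model, and the integral is the vectorial correction.

The general statement is Theorem~\ref{t:main}. It also gives the bulk density at every matrix for a geometrically nonlinear membrane energy and for planar linear elasticity. For $\dist^2(\cdot,\SO(2))$ it gives the density when both principal stretches are at least one. Our results stop short of a formula for general triaxial strains, and of one for $\dist^2(\cdot,\SO(2))$ when a stretch is below one. For $\Psi(\xi)=|\xi|^2$ in arbitrary dimension we show that the relaxation is confined to a parabolic neighbourhood of the rank-one matrices.

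We now comment on the proof and on its sources. Most exact relaxation formulas, such as those in \cite{KS,Kohn,Sil,CD}, are established through polyconvexity. We use instead the quasiconvexity of an integrand $L$ with linear growth, discovered by Burkholder \cite{Bur} and \v Sver\'ak \cite{Sve}. This was proved in \cite{Iw}, where it yields the Iwaniec conjecture, after Guerra \cite{Gue} had treated symmetric matrices. It is the only deep result on which our formula relies. Integrating dilations of $L$ to produce other integrands is an idea of Baernstein and Montgomery-Smith \cite{BMS}. It is used in \cite{Bell} to determine a Bellman function, which is the closest application known to us.

In our problem both the centre and the scale of the copies of $L$ must vary, along a path that is not known in advance. We find the path from a family of bilinear functions $\Pi_t(a,b)$, each touching the quadratic branch of $h$ at $E(t)$ and the linear branch at $P(t)$. The differential equation expresses the condition
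\[
\partial_t\Pi_t(a,b)=(a_P(t)-a)(b-b_E(t)).
\]
This identity gives both bounds. Its right-hand side, cut off outside a square, is a copy of $L$ up to a convex term, and so the $\Pi_t$ can be assembled into a quasiconvex minorant of $h$. The right-hand side also vanishes on the two rank-one lines through $(a_P(t),b_E(t))$. A laminate can therefore follow this point to infinity at no loss, leaving mass at $E(t)$ and $P(t)$ on the way. Such staircase laminates go back to Faraco \cite{Far}, see also \cite{CFM}. Laminates of infinite order were used for a relaxation problem in plasticity in \cite{ACD}. Since $h$ describes a mixture of a continuum of damaged phases, the problem is also related to bounds for multiphase composites \cite{Nesi,CG}.

Section~\ref{s:model} contains the main theorem and its application to the model energies. In Section~\ref{s:curves} we construct the two curves. Sections~\ref{s:lower} and~\ref{s:upper} prove the lower and the upper bound. Section~\ref{s:further} shows that laminates of finite order are not optimal, and treats matrices of higher rank.

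\section{Model}\label{s:model}
\subsection{General definitions}

We fix a Poisson ratio $\nu\in[0,1)$. The case $\nu=0$ corresponds to \eqref{e:intro}. For $(a,b)\in\R^2$ we also use the coordinates $X:=\frac{a+b}2$, $Y:=\frac{a-b}2$, and we set
\[
Q:=a^2+2\nu ab+b^2=\kappa X^2+\mu Y^2,\qquad \kappa:=2(1+\nu),\quad\mu:=2(1-\nu),
\]
\[
\rho:=Q^{1/2},\qquad H:=Q\wedge\rho,\qquad \Sigma:=\{(a,b):a\ge b\}.
\]
For $t\in(0,\mu)$ let
\[
p:=\frac t{\kappa+t},\qquad q:=\frac t{\mu-t},\qquad
\calD:=\{(t,s):0<t<\mu,\ pq<s^3,\ s^2<p\}.
\]
In $\calD$ one has $0<p<q<s<1$. For $(t,s)\in\overline\calD$ with $t>0$ we define
\[
c_1:=\Big(\frac{q+s^2}{\kappa(p+q)}\Big)^{1/2},\qquad
c_2:=\Big(\frac{p-s^2}{\mu(p+q)}\Big)^{1/2},
\]
\[
\omega:=\frac{(1+q)c_2}{(1-p)c_1},\qquad \Delta:=(1-p+q)s^2-pq,
\]
and two points $E=(a_E,b_E)$ and $P=(a_P,b_P)$ of $\Sigma$ by
\begin{equation}\label{e:EP}
(X_E,Y_E):=\frac1{2s}\big((s+p)c_1,(s-q)c_2\big),\qquad
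(X_P,Y_P):=\frac{s+1}{2s}(c_1,c_2).
\end{equation}
The parameter $s$ is selected as a function of $t$ by
\begin{equation}\label{e:ode}
\frac{t\dot s}{s}=\frac{\Delta}{2(s^3-pq)}\Big(s-q+\frac{(p+q)\,\omega}{1+\omega}\Big).
\end{equation}
The next statement is proved in Section~\ref{ss:ode}.

\begin{proposition}\label{p:ode}
Equation \eqref{e:ode} has exactly one maximal solution $s:(0,t_*)\to\R$ with graph in $\calD$ and $s^2/t\to0$ as $t\to0$. It extends continuously to $t_*$. The corresponding curves $E(t)$, $P(t)$, $t\in(0,t_*]$, have the following properties.
\begin{enumerate}
\item[(i)] $0<b_E\le a_E<a_P$ and $b_E<b_P\le a_P$. At $t=t_*$ one has $a_E=b_E$ and $a_P=b_P$.
\item[(ii)] $b_E$ is strictly increasing, while $a_E$, $a_E+\nu b_E$ and $a_P$ are strictly decreasing.
\item[(iii)] As $t\to0$, $E(t)\to E(0):=(\frac12,0)$, $a_P\to\infty$ and $b_P^2/a_P\to\frac1{2(1-\nu^2)}$.
\item[(iv)] $\int_0^{t_*}(a_P-b_E)\dd t=1-\nu$.
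\end{enumerate}
\end{proposition}

For $(a,b)\in\Sigma$ we set
\begin{equation}\label{e:Phi}
\Phi(a,b):=a+\nu b-\frac14+\int_0^{t_*}\big(a_P(t)-a\big)_+\big(b-b_E(t)\big)_+\dd t.
\end{equation}
The elastic region and the region of homogeneous damage are
\begin{align*}
\calE&:=\{(a,b)\in\Sigma: b=b_E(t),\ a\le a_E(t)\text{ for some }t\in[0,t_*]\},\\
\calP&:=\{(a,b)\in\Sigma: a=a_P(t),\ b\ge b_P(t)\text{ for some }t\in(0,t_*]\}.
\end{align*}
They are disjoint, because $a_E\le\frac12<\kappa^{-1/2}<a_P(t_*)$. For $a\ge b\ge0$ we define
\begin{equation}\label{e:W}
W_\nu(a,b):=\begin{cases}
Q(a,b),&\text{if }(a,b)\in\calE,\\
\rho(a,b),&\text{if }(a,b)\in\calP,\\
\Phi(a,b),&\text{otherwise.}
\end{cases}
\end{equation}

Let $m,n\ge2$. For $\xi\in\R^{m\times n}$ we denote by $\xi'$ the upper left $2\times2$ block, by $e_1(\xi)\ge e_2(\xi)$ the eigenvalues of its symmetric part $\sym\xi'$, and by $\sigma_1\ge\sigma_2\ge\dots\ge0$ the singular values of $\xi$. The matrix $D(a,b)\in\R^{m\times n}$ has $a$ and $b$ as its first two diagonal entries and vanishes elsewhere. We write $h^\qc$ and $h^\rc$ for the largest quasiconvex and the largest rank-one convex function below $h$, so that $h^\qc\le h^\rc$ \cite{Dac}.

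We assume that $\Psi:\R^{m\times n}\to[0,\infty)$ is continuous and that, for some $\xi_0\in\R^{m\times n}$,
\begin{enumerate}
\item[(H1)] $\Psi(\xi_0+D(a,b))=Q(a,b)$ for all $a,b\ge0$;
\item[(H2)] for every $\xi$ there is $(a,b)\in\Sigma$ with $a\ge e_1(\xi)$, $b\ge e_2(\xi)$ and $Q(a,b)\le\Psi(\xi_0+\xi)$.
\end{enumerate}

\begin{theorem}\label{t:main}
Assume (H1) and (H2), let $\ell>0$ and $h:=\Psi\wedge\ell\Psi^{1/2}$. Then for all $a\ge b\ge0$
\[
h^\qc\big(\xi_0+D(a,b)\big)=h^\rc\big(\xi_0+D(a,b)\big)=\ell^2\,W_\nu\Big(\frac a\ell,\frac b\ell\Big).
\]
\end{theorem}

\begin{remark}
The curve $\ell E$ is the strength surface of the relaxed model. On it the largest principal stress is $\partial_aQ=2\ell(a_E+\nu b_E)$. By Proposition~\ref{p:ode} this equals $\ell$ for uniaxial strain and decreases strictly as the strain becomes equibiaxial.
\end{remark}

\subsection{Model energies}

\begin{corollary}\label{c:models}
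The following formulas hold for $h^\qc$, and equally for $h^\rc$.
\begin{enumerate}
\item[(i)] Let $\Psi(\xi)=|\xi|^2$. If $\xi$ has rank at most two, in particular if $m=2$ or $n=2$, then
\[
h^\qc(\xi)=\ell^2W_0\Big(\frac{\sigma_1}\ell,\frac{\sigma_2}\ell\Big).
\]
\item[(ii)] Let $n=2\le m$, and let $\Psi$ be the squared distance from $\{R\in\R^{m\times2}:R^TR=\Id\}$. Then for every $\xi$
\[
h^\qc(\xi)=\ell^2W_0\Big(\frac{(\sigma_1-1)_+}\ell,\frac{(\sigma_2-1)_+}\ell\Big).
\]
\item[(iii)] Let $m=n$ and $\Psi=\dist^2(\cdot,\SO(n))$. The formula in (ii) holds if $\det\xi>0$, $\sigma_2\ge1$, and $\sigma_j=1$ for $j\ge3$.
\item[(iv)] Let $m=n=2$ and $\Psi(\xi)=Q(e_1(\xi),e_2(\xi))$. Then
\[
h^\qc(\xi)=\ell^2\begin{cases}
W_\nu(e_1/\ell,e_2/\ell),&\text{if }e_2\ge0,\\
W_\nu(-e_2/\ell,-e_1/\ell),&\text{if }e_1\le0,\\
k(\Psi^{1/2}(\xi)/\ell),&\text{if }e_1e_2\le0,
\end{cases}
\]
where $k(r):=r^2$ for $0\le r\le\frac12$ and $k(r):=r-\frac14$ for $r\ge\frac12$.
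\end{enumerate}
\end{corollary}

\begin{proof}
Note that $k=W_\nu(\cdot,0)$ is the convex envelope of $r^2\wedge r$, and that it is nondecreasing. The arguments below apply to both envelopes.

(i): The hypotheses hold with $\nu=0$, $\xi_0=0$, and $(a,b)=(e_1,e_2)$ in (H2). The formula follows by orthogonal invariance.

(ii) and (iii): We take $\nu=0$, and $\xi_0=D(1,1)$ or $\xi_0=\Id$, respectively. Then (H1) is clear. Given $\xi$, let $R$ be a point of the well nearest to $\xi_0+\xi$, and let $\eta:=\xi_0+\xi-R$. The block $R'$ is a contraction, so $\sym\eta'\ge\sym\xi'$. Hence $(a,b):=(e_1(\eta),e_2(\eta))$ satisfies (H2). By invariance this proves (iii), and (ii) for $\sigma_2\ge1$.

Suppose now that $\sigma_2<1$ in (ii). The function $h^\qc(D(\cdot,\cdot))$ is even and convex in each variable, so
\[
h^\qc(\xi)\le h^\qc(D(\sigma_1\vee1,1))=\ell^2k\big((\sigma_1-1)_+/\ell\big).
\]
The right-hand side is a convex function of $\xi$ that lies below $h$ everywhere, so equality holds.

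(iv): The hypotheses hold as in (i). The function $h$ is even, invariant under conjugation by rotations, and independent of the skew part. This gives the first two cases. If $e_1e_2\le0$, then $\sym\xi=\sym\eta$ for some $\eta$ of rank at most one. Convexity along $\R\eta$ gives $h^\qc(\xi)\le\ell^2k(\Psi^{1/2}(\xi)/\ell)$, and the right-hand side is again a convex minorant of $h$.
\end{proof}

In cases (i)--(iii) the Cantor and surface densities are given by \cite[Corollary 3.5, Propositions 3.10 and 3.12]{CFI24}. Therefore all three densities of the $\Gamma$-limit are now identified in case (ii), and in case (i) when $m\wedge n=2$. The energy in (iv) is not coercive, and for it we make no claim about $\Gamma$-convergence.

\section{Energy density of the bulk part}\label{s:curves}

\subsection{Bilinear functions touching both branches}

For $(t,s)\in\overline\calD$ with $t>0$ we set
\begin{equation}\label{e:Pi}
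\Pi:=Q-(\kappa+t)(X-X_E)^2-(\mu-t)(Y-Y_E)^2.
\end{equation}
Since $X^2-Y^2=ab$, the function $\Pi+t\,ab$ is affine. In particular $\Pi$ is affine in $a$ and in $b$ separately. The coefficient of $Y$ in $\Pi$ is $2\beta$, where
\[
\beta:=(\mu-t)Y_E=\frac{\mu(s-q)c_2}{2s(1+q)}.
\]
We shall use the identities
\begin{equation}\label{e:id}
\begin{gathered}
(\kappa+t)(1-p)=\kappa,\qquad(\mu-t)(1+q)=\mu,\\
\kappa c_1^2+\mu c_2^2=1,\qquad p\kappa c_1^2-q\mu c_2^2=s^2,
\end{gathered}
\end{equation}
and, from \eqref{e:EP},
\begin{equation}\label{e:diff}
X_P-X_E=\frac{(1-p)c_1}{2s}>0,\qquad Y_P-Y_E=\frac{(1+q)c_2}{2s}=\omega\,(X_P-X_E).
\end{equation}

\begin{lemma}\label{l:Pi}
Let $(t,s)\in\overline\calD$ with $t>0$.
\begin{enumerate}
\item[(i)] $\Pi\le Q$, with equality only at $E$.
\item[(ii)] $\Pi(P)=\rho(P)$ and $\nabla\Pi(P)=\nabla\rho(P)$. If $(t,s)\in\calD$, then $D^2(\rho-\Pi)(P)$ is positive definite.
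\item[(iii)] $\Delta>0$, $a_E<a_P$ and $b_E<b_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is immediate from \eqref{e:Pi}.

(ii): By \eqref{e:id}, $\rho(P)=\frac{s+1}{2s}$, and the gradient of $\rho$ at $P$ in the variables $(X,Y)$ is $(\kappa c_1,\mu c_2)$. By \eqref{e:id} and \eqref{e:diff},
\[
\partial_X\Pi(P)=2\kappa X_P-\frac{\kappa c_1}s=\kappa c_1,\qquad
\partial_Y\Pi(P)=2\mu Y_P-\frac{\mu c_2}s=\mu c_2,
\]
\[
\Pi(P)=\frac{(s+1)^2-(1-p)\kappa c_1^2-(1+q)\mu c_2^2}{4s^2}=\frac{s+1}{2s}.
\]
In the coordinates $(\sqrt\kappa X,\sqrt\mu Y)$, half the Hessian of $\rho-\Pi$ at $P$ is
\[
\frac s{1+s}\,v\otimes v+\mathrm{diag}\Big(\frac p{1-p},-\frac q{1+q}\Big),\qquad v:=(-\sqrt\mu\,c_2,\sqrt\kappa\,c_1).
\]
Its first diagonal entry is positive. Its determinant is
\[
\frac1{(1-p)(1+q)}\Big(\frac{s(s^2+pq)}{1+s}-pq\Big)=\frac{s^3-pq}{(1+s)(1-p)(1+q)},
\]
which is positive in $\calD$.

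(iii): Since $q>p$ and $0<s<1$, we have $\Delta>s^2-pq>s^3-pq\ge0$. From $\kappa/\mu=\frac{q(1-p)}{p(1+q)}$ we obtain
\begin{equation}\label{e:omega}
\omega^2=\frac{q(1+q)(p-s^2)}{p(1-p)(q+s^2)},\qquad
1-\omega^2=\frac{(p+q)\Delta}{p(1-p)(q+s^2)}.
\end{equation}
Thus $0\le\omega<1$. By \eqref{e:diff}, the $a$- and $b$-components of $P-E$ are $(1\pm\omega)(X_P-X_E)>0$.
\end{proof}

\subsection{The differential equation}\label{ss:ode}

We set $r:=\frac12(a_P-b_E)$. Along a solution of \eqref{e:ode} we write $\Pi_t$ for the function \eqref{e:Pi} at $(t,s(t))$.

\begin{lemma}\label{l:dot}
In $\calD$, both $\beta$ and $r$ are strictly decreasing in $s$. Along any solution of \eqref{e:ode} in $\calD$ one has $\dot\beta=-r$ and
\begin{equation}\label{e:dot}
\partial_t\Pi_t(a,b)=\big(a_P(t)-a\big)\big(b-b_E(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
Using $t\dot p=p(1-p)$ and $t\dot q=q(1+q)$, we compute the partial derivatives
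\begin{align*}
\partial_s\log\beta&=\frac q{s(s-q)}-\frac s{p-s^2}=-\frac{s^3-pq}{s(s-q)(p-s^2)}<0,\\
t\,\partial_t\log\beta&=-\frac{q(1+q)}{s-q}-q+\frac{p(1-p)}{2(p-s^2)}-\frac{1-p+q}2
=\frac\Delta{2(p-s^2)}-\frac{q(1+s)}{s-q}.
\end{align*}
The monotonicity of $r$ follows from
\[
4r=(1-p)\frac{c_1}s+\Big(2+\frac{1-q}s\Big)c_2,
\]
since $q<1$ and both $c_1/s$ and $c_2$ decrease in $s$.

Writing $r=Y_P+\frac{1-\omega}{2\omega}(Y_P-Y_E)$, and using $t/\beta=q/Y_E$ and \eqref{e:omega}, we get
\[
\frac{tr}\beta-\frac{q(1+s)}{s-q}=\frac{q(1+q)(1-\omega)}{2\omega(s-q)}
=\frac{(p+q)\Delta}{2(s-q)(p-s^2)}\,\frac\omega{1+\omega}.
\]
Therefore, along any $C^1$ curve $s(t)$ in $\calD$,
\[
(s-q)(p-s^2)\,\frac{t(\dot\beta+r)}\beta
=-(s^3-pq)\frac{t\dot s}s+\frac\Delta2\Big(s-q+\frac{(p+q)\omega}{1+\omega}\Big).
\]
So \eqref{e:ode} is equivalent to $\dot\beta=-r$.

We differentiate $(Q-\Pi_t)(E(t))=0$ and $(\rho-\Pi_t)(P(t))=0$. By the tangency in Lemma~\ref{l:Pi}, $\partial_t\Pi_t$ vanishes at $E(t)$ and at $P(t)$. The difference of the two sides of \eqref{e:dot} is then an affine function vanishing at these two points. Its coefficient of $Y$ is $2\dot\beta+2r=0$. Since $X_E\ne X_P$, it vanishes identically.
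\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ode}]
{\bf Step 1. Existence near $t=0$.}
Fix $M>1$. On the curve $s=M(pq)^{1/3}$ the right-hand side of \eqref{e:ode} tends to $\frac{M^3}{2(M^3-1)}$ as $t\to0$. On the other hand,
\[
t\frac{\mathrm d}{\mathrm dt}\log(pq)^{1/3}=\frac{2-p+q}3\to\frac23.
\]
The first limit is larger than the second if $M^3<4$, and smaller if $M^3>4$. Let $1<M_1<4^{1/3}<M_2$. For small $t_1$ the strip
\[
M_1(pq)^{1/3}\le s\le M_2(pq)^{1/3},\qquad0<t\le t_1,
\]
is thus contained in $\calD$, and solutions cannot leave it as $t$ increases to $t_1$. The values at $t_1$ of the solutions that lie in the strip on $[\delta,t_1]$ form a nonempty compact set, and these sets decrease as $\delta\downarrow0$. A point in their intersection gives a solution lying in the strip on $(0,t_1]$. It satisfies $s^2/t\to0$.

{\bf Step 2. Uniqueness.}
Consider any solution in $\calD$ with $s^2/t\to0$. Since $\kappa+\mu=4$, we have $c_1,c_2\to\frac12$ as $t\to0$. Since $s^3>pq$, we have $p/s\to0$ and $q/s\to0$. Hence
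\begin{equation}\label{e:zero}
E\to\Big(\frac12,0\Big),\qquad\beta\to\frac\mu4,\qquad 2s\,a_P\to1,\qquad
\Pi_t\to\Pi_0:=a+\nu b-\frac14.
\end{equation}
Two distinct solutions of this kind are ordered, say $s_1<s_2$. By Lemma~\ref{l:dot}, $\beta_1-\beta_2$ is then positive and decreasing in $t$. This is incompatible with its limit $0$ at $t=0$. So the solution is unique. As $M_1$ and $M_2$ were arbitrary, it satisfies
\begin{equation}\label{e:asym}
s^3\sim4pq\sim\frac{t^2}{1-\nu^2}\qquad\text{as }t\to0.
\end{equation}

{\bf Step 3. The final time.}
Let $(0,t_*)$ be the maximal interval of existence in $\calD$. Since $q<1$, we have $t_*\le\mu/2$. The function $s$ is increasing, so it has a limit $s_*$ at $t_*$, and $(t_*,s_*)\in\partial\calD$.

Suppose that $s_*^2<p(t_*)$. Then $s_*^3=pq$ and $s_*>q$ at $t_*$. By Lemma~\ref{l:Pi}(iii) and \eqref{e:ode}, $\dot s\to+\infty$. The positive function $s^3-pq$ is then increasing near $t_*$ and cannot tend to zero, a contradiction.

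Therefore $s_*^2=p(t_*)$, and $c_2$, $Y_E$, $Y_P$ and $\beta$ all vanish at $t_*$. Integrating $\dot\beta=-r$ gives $\int_0^{t_*}2r\dd t=\mu/2$, which is (iv).

{\bf Step 4. Monotonicity and conclusion.}
We differentiate the identities $\nabla(Q-\Pi_t)(E(t))=0$ and $\nabla(\rho-\Pi_t)(P(t))=0$ in the variables $(a,b)$. By \eqref{e:dot},
\[
\begin{pmatrix}2&2\nu+t\\2\nu+t&2\end{pmatrix}\dot E=\begin{pmatrix}0\\a_P-a_E\end{pmatrix},\qquad
D^2(\rho-\Pi_t)(P)\,\dot P=\begin{pmatrix}b_E-b_P\\0\end{pmatrix}.
\]
Both matrices are positive definite, and so are their inverses. Lemma~\ref{l:Pi}(iii) gives $\dot b_E>0$ and $\dot a_P<0$. The first row of the first system reads $\dot a_E+\nu\dot b_E=-\frac t2\dot b_E$. This proves (ii). Item (i) now follows from Lemma~\ref{l:Pi}(iii), Step~3 and $b_E(0)=0$.

Finally, $\rho$ is one-homogeneous, so Lemma~\ref{l:Pi}(ii) yields $\Pi_t(P)=\nabla\Pi_t(P)\cdot P$. This means that $t\,a_Pb_P=-\Pi_t(0,0)$, which tends to $\frac14$. By \eqref{e:zero} and \eqref{e:asym},
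\[
\frac{b_P^2}{a_P}=\frac{(t\,a_Pb_P)^2}{t^2a_P^3}\sim\frac{s^3}{2t^2}\to\frac1{2(1-\nu^2)},
\]
and (iii) is proved.
\end{proof}

\subsection{Structural properties of $\Phi$}

For $(a,b)\in\Sigma$ with $b>0$, let $\tau$ be the largest $t\in(0,t_*]$ such that $a\le a_P(t)$ and $b\ge b_E(t)$. For $b\le0$ let $\tau:=0$. By Proposition~\ref{p:ode}(ii) and \eqref{e:dot}, the integrand in \eqref{e:Phi} equals $\partial_t\Pi_t(a,b)$ for $t<\tau$ and vanishes for $t>\tau$. Therefore $\Phi(a,b)=\Pi_\tau(a,b)$. It follows that $\Sigma\cap\{b>0\}$ is covered by the sets
\begin{align*}
I_t&:=\{b=b_E(t),\ b\le a\le a_P(t)\},&&0<t\le t_*,\\
J_t&:=\{a=a_P(t),\ b_E(t)\le b\le a\},&&0<t\le t_*,\\
T&:=\{b_E(t_*)\le b\le a\le a_P(t_*)\},
\end{align*}
and that
\begin{equation}\label{e:pieces}
\Phi=\Pi_t\text{ on }I_t\cup J_t,\qquad\Phi=\Pi_{t_*}\text{ on }T,\qquad\Phi=\Pi_0\text{ on }\Sigma\cap\{b\le0\}.
\end{equation}
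Note that $E(t)\in I_t$ and $P(t)\in J_t$.

\begin{lemma}\label{l:Phi}
The following hold on $\Sigma$.
\begin{enumerate}
\item[(i)] $\Phi\le Q$, with equality exactly at the points $E(t)$, $t\in[0,t_*]$.
\item[(ii)] $\Phi\le\rho$, with equality exactly at the points $P(t)$, $t\in(0,t_*]$.
\item[(iii)] $\Phi(a,b)\le\Phi(\tilde a,\tilde b)$ whenever $a\le\tilde a$ and $b\le\tilde b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): This follows from \eqref{e:pieces} and \eqref{e:Pi}, which also holds for $t=0$.

(ii): For $b\le0$ we use $a+\nu b\le\rho$. On $J_t$ the function $\rho$ is strictly convex, and $\Pi_t$ is its tangent at $P(t)$.

On $I_t$ we write $Q=\zeta^2+d^2$, with $\zeta:=a+\nu b_E>0$ and $d:=(1-\nu^2)^{1/2}b_E$. Let $\zeta_E:=a_E+\nu b_E$. By Proposition~\ref{p:ode}, $d\le\zeta_E<\frac12$. Since $\Pi_t$ is the tangent to $Q$ at $E(t)$ along $I_t$,
\[
\Pi_t=2\zeta_E\zeta-\zeta_E^2+d^2<\zeta\le\rho.
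\]

It remains to consider $T$. Since $\beta(t_*)=0$, for fixed $X$ the function $\rho-\Pi_{t_*}$ is concave in $Y^2$. Each section of $T$ with $X$ fixed has one end in $I_{t_*}\cup J_{t_*}$, where the claim has been proved. At the other end $Y=0$, and there $\rho-\Pi_{t_*}=t_*(X-X_P)^2$ by Lemma~\ref{l:Pi}(ii). This proves (ii).

(iii): Monotonicity in $b$ is clear, as $\nu\ge0$. For almost every $a\ge b$,
\[
\partial_a\Phi=1-\int_{\{t:\,a_P(t)>a\}}(b-b_E)_+\dd t\ge1-\int_0^{t_*}(a_P-b_E)\dd t=\nu\ge0.
\]
It suffices to increase first $a$ and then $b$.
\end{proof}

\section{Lower bound}\label{s:lower}

The function $\ell^{-2}\Psi(\xi_0+\ell\,\cdot)$ satisfies (H1) and (H2) with $\xi_0=0$. In this section and the next we may therefore assume that $\xi_0=0$ and $\ell=1$.

We identify $\xi\in\R^{2\times2}$ with the map $z\mapsto\xi_+z+\xi_-\bar z$ of $\mathbb C$. Then
\[
\det\xi=|\xi_+|^2-|\xi_-|^2,\qquad e_1(\xi)=\mathrm{Re}\,\xi_++|\xi_-|,\qquad e_2(\xi)=\mathrm{Re}\,\xi_+-|\xi_-|.
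\]
We use the following result, which is \cite[Theorem 1]{Iw}.

\begin{theorem}[Agazzi et al.]\label{t:L}
Define $L:\R^{2\times2}\to\R$ by
\[
L(\xi):=\begin{cases}|\xi_+|^2-|\xi_-|^2,&\text{if }|\xi_+|+|\xi_-|\le1,\\2|\xi_+|-1,&\text{otherwise.}\end{cases}
\]
Then $L$ is quasiconvex, that is, $\int_{(0,1)^2}L(\xi+\nabla\varphi)\dd x\ge L(\xi)$ for every $\xi$ and every smooth $\mathbb Z^2$-periodic $\varphi:\R^2\to\R^2$.
\end{theorem}

\begin{proposition}\label{p:F}
There is a quasiconvex $F:\R^{2\times2}\to\R$ such that $F(\xi)\le\Phi(e_1(\xi),e_2(\xi))$ for all $\xi$, with equality if $\xi$ is symmetric.
\end{proposition}

\begin{proof}
Right multiplication by $K:=\mathrm{diag}(1,-1)$ exchanges $\xi_+$ and $\xi_-$ and preserves quasiconvexity. For $t\in(0,t_*]$ let $c:=\frac12(a_P+b_E)$, and recall that $r=\frac12(a_P-b_E)>0$. By Theorem~\ref{t:L}, the nonnegative function
\begin{align*}
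L_t(\xi)&:=r^2\Big(L\Big(\frac{(\xi-c\,\Id)K}r\Big)+1\Big)\\
&\phantom{:}=2r|\xi_-|+\Big((r-|\xi_-|)_+^2-|\xi_+-c|^2\Big)_+
\end{align*}
is quasiconvex. The numbers $a_P-e_1$ and $e_2-b_E$ equal $r-|\xi_-|\mp(\mathrm{Re}\,\xi_+-c)$. Hence
\begin{equation}\label{e:Lt}
L_t(\xi)\le(a_P-b_E)|\xi_-|+\big(a_P-e_1(\xi)\big)_+\big(e_2(\xi)-b_E\big)_+,
\end{equation}
with equality if $\xi_+$ is real, that is, if $\xi$ is symmetric. We set
\begin{equation}\label{e:F}
F(\xi):=(1+\nu)\,\mathrm{Re}\,\xi_+-\frac14+\int_0^{t_*}L_t(\xi)\dd t.
\end{equation}
On bounded sets of matrices, \eqref{e:Lt} bounds $L_t$ by a multiple of the integrable function $1+a_P$. So $F$ is finite and continuous, and it is quasiconvex by Fubini's theorem. The comparison with $\Phi$ follows by integrating \eqref{e:Lt}, using Proposition~\ref{p:ode}(iv) and
\[
(1+\nu)\,\mathrm{Re}\,\xi_++(1-\nu)|\xi_-|=e_1+\nu e_2.\qedhere
\]
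\end{proof}

\begin{theorem}\label{t:lower}
For all $a\ge b\ge0$ one has $h^\qc(D(a,b))\ge W_\nu(a,b)$.
\end{theorem}

\begin{proof}
For $\lambda>0$ define $F_\lambda:\R^{m\times n}\to\R$ by
\[
F_\lambda(\xi):=(\lambda\wedge\lambda^2)\,F(\xi'/\lambda).
\]
This function is quasiconvex, as one sees by integrating first in $x_1$ and $x_2$. Given $\xi$, let $(\tilde a,\tilde b)$ be the pair provided by (H2). By Proposition~\ref{p:F} and Lemma~\ref{l:Phi},
\[
F_\lambda(\xi)\le(\lambda\wedge\lambda^2)\,H(\tilde a/\lambda,\tilde b/\lambda)\le H(\tilde a,\tilde b)\le h(\xi).
\]
Therefore
\begin{equation}\label{e:lb}
h^\qc(D(a,b))\ge(\lambda\wedge\lambda^2)\,\Phi(a/\lambda,b/\lambda)\qquad\text{for all }\lambda>0.
\end{equation}
Outside $\calE\cup\calP$ the choice $\lambda=1$ gives the assertion.

Let $(a,b)\in\calE$, with $b=b_E(t)$ and $a\le a_E(t)$. We may assume $a>0$, since $h^\qc\ge0$. The ratio $b/a$ lies between the value of $b_E/a_E$ at $t$ and its value $1$ at $t_*$. Hence $(a,b)=\lambda E(t')$ for some $t'\in[t,t_*]$ and $\lambda>0$. We have $\lambda\le1$: if $b>0$ because $b_E$ is increasing, and if $b=0$ because $a\le\frac12$. By Lemma~\ref{l:Phi}(i), the right-hand side of \eqref{e:lb} equals $\lambda^2Q(E(t'))=Q(a,b)$.

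Let $(a,b)\in\calP$, with $a=a_P(t)$ and $b\ge b_P(t)$. In the same way $(a,b)=\lambda P(t')$ for some $t'\in[t,t_*]$, and $\lambda\ge1$ because $a_P$ is decreasing. By Lemma~\ref{l:Phi}(ii), the right-hand side of \eqref{e:lb} equals $\lambda\rho(P(t'))=\rho(a,b)$.
\end{proof}

\section{Upper bound}\label{s:upper}

Let $V$ be the largest function below $H$ on $[0,\infty)^2$ that is convex in each variable separately. It is symmetric in $a$ and $b$. By (H1),
\begin{equation}\label{e:V}
h^\rc(D(a,b))\le V(a,b)\qquad\text{for all }a,b\ge0.
\end{equation}
The main step is to estimate $V$ at the common endpoint $C(t):=(a_P(t),b_E(t))$ of $I_t$ and $J_t$.

\begin{lemma}\label{l:stair}
For all $t\in(0,t_*]$ one has $V(C(t))\le\Pi_t(C(t))$.
\end{lemma}

\begin{proof}
Let $d(t)$ be the positive part of $(V-\Pi_t)(C(t))$, and fix $\delta\in(0,t_*)$. Let $\delta\le t'<t\le t_*$, with $t-t'$ so small that $b_E(t)\le b_P(t')$. The smallness needed depends only on $\delta$, by uniform continuity and $b_E<b_P$.

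The point $M:=(a_P(t'),b_E(t))$ lies on the vertical segment from $C(t')$ to $P(t')$. On this segment $V-\Pi_{t'}$ is convex, and at $P(t')$ it is nonpositive. Thus $(V-\Pi_{t'})(M)\le d(t')$. By \eqref{e:dot},
\begin{align*}
(\Pi_{t'}-\Pi_t)(M)&=\int_{t'}^t\big(a_P(t')-a_P(\tau)\big)\big(b_E(t)-b_E(\tau)\big)\dd\tau\\
&\le a_P(t')\,(t-t')\big(b_E(t)-b_E(t')\big).
\end{align*}

Next, $C(t)$ lies on the horizontal segment from $E(t)$ to $M$. Precisely, $C(t)=\theta M+(1-\theta)E(t)$ with
\[
0<\theta=\frac{a_P(t)-a_E(t)}{a_P(t')-a_E(t)}\le\frac{a_P(t)}{a_P(t')}.
\]
On this segment $V-\Pi_t$ is convex, and at $E(t)$ it is nonpositive. Combining these facts,
\[
\frac{d(t)}{a_P(t)}\le\frac{d(t')}{a_P(t')}+(t-t')\big(b_E(t)-b_E(t')\big).
\]
We sum over a partition of $[\delta,t]$ and let its mesh tend to zero. This gives
\[
\frac{d(t)}{a_P(t)}\le\frac{d(\delta)}{a_P(\delta)}.
\]
For $a\ge b\ge0$ we have $V\le\rho\le a+b$ and $\Phi\ge a-\frac14$. By \eqref{e:pieces}, $d(\delta)\le b_E(t_*)+\frac14$. Since $a_P(\delta)\to\infty$ as $\delta\to0$, we conclude that $d(t)=0$.
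\end{proof}

\begin{theorem}\label{t:upper}
For all $a\ge b\ge0$ one has $V(a,b)\le W_\nu(a,b)$.
\end{theorem}

\begin{proof}
On $\calE\cup\calP$ it suffices to use $V\le H$. Every other point lies on the half-line $\{b=0,\ a\ge\frac12\}$, on one of the segments $[E(t),C(t)]$ and $[C(t),P(t)]$, or in $T$. We show $V\le\Phi$ on these sets, using \eqref{e:pieces}.

The function $V(\cdot,0)$ is convex, with $V(\frac12,0)\le\frac14$ and $V(a,0)\le a$ for all $a\ge0$. Hence $V(a,0)\le a-\frac14$ for $a\ge\frac12$.

On each of the two segments $V-\Pi_t$ is convex. It is nonpositive at the endpoints by Lemmas~\ref{l:Pi} and~\ref{l:stair}, and so on the whole segment.

Finally, the square $[b_E(t_*),a_P(t_*)]^2$ contains $T$. Its corners are $E(t_*)$, $P(t_*)$, $C(t_*)$, and the reflection of $C(t_*)$ in the diagonal. Since $\beta(t_*)=0$, the function $V-\Pi_{t_*}$ is symmetric, hence nonpositive at all four corners. By separate convexity it is nonpositive on the square.
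\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
After the normalization made in Section~\ref{s:lower}, Theorem~\ref{t:lower}, \eqref{e:V} and Theorem~\ref{t:upper} give
\[
W_\nu(a,b)\le h^\qc(D(a,b))\le h^\rc(D(a,b))\le V(a,b)\le W_\nu(a,b).\qedhere
\]
\end{proof}

\section{Optimal microstructures and matrices of higher rank}\label{s:further}

In this section $h(\xi)=|\xi|^2\wedge|\xi|$ and $\nu=0$. We first show that the staircase of Lemma~\ref{l:stair} cannot be replaced by a finite construction. Recall that laminates of finite order satisfy Jensen's inequality for all quasiconvex functions.

\begin{proposition}
Let $m=n=2$, $a\ge b>0$ and $(a,b)\notin\calE\cup\calP$. Let $\pi$ be a finitely supported probability measure with barycentre $D(a,b)$ that satisfies Jensen's inequality for all quasiconvex functions. Then $\int h\dd\pi>h^\qc(D(a,b))$.
\end{proposition}

\begin{proof}
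Assume that equality holds. Since $F\le h$ and $F(D(a,b))=h^\qc(D(a,b))$, we have $F=h$ on the support of $\pi$. Moreover, by \eqref{e:F}, Jensen's inequality is an equality for $L_t$ for almost every $t$. From
\[
F(\xi)\le\Phi(e_1,e_2)\le H(e_1,e_2)\le h(\xi)
\]
and Lemma~\ref{l:Phi}, each atom is symmetric, and its pair of eigenvalues is $E(t)$ or $P(t)$ for some parameter $t$. Let $t_1\in[0,t_*]$ be the smallest parameter that occurs.

If $t_1=t_*$, all atoms are multiples of $\Id$. The identity $\int\det\dd\pi=ab$ then forces $\pi$ to be a Dirac mass, against $(a,b)\notin\calE\cup\calP$. So $t_1<t_*$.

All atoms satisfy $\xi_{11}\le e_1\le a_P(t_1)$ and $\xi_{22}\ge e_2\ge b_E(t_1)$, where $a_P(0):=\infty$. If $a=a_P(t_1)$, all atoms equal $D(P(t_1))$. If $b=b_E(t_1)$, all atoms equal $D(E(t_1))$. Both cases are excluded, so $a<a_P(t_1)$ and $b>b_E(t_1)$.

On symmetric matrices, $L_t$ minus the null Lagrangian $r^2-\det(\xi-c\,\Id)$ equals
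\[
G_t:=(a_P(t)-e_1)_+(e_2-b_E(t))_+-(a_P(t)-e_1)(e_2-b_E(t)).
\]
For all $t$ slightly larger than $t_1$, the function $G_t$ vanishes at $D(a,b)$ and at the atoms with parameter larger than $t_1$. It is positive at the atoms with parameter $t_1$, where the two factors have opposite signs. Hence Jensen's inequality for $L_t$ is strict on an interval of values of $t$, a contradiction.
\end{proof}

The planar minorant $F$ also locates the region of homogeneous damage in every dimension, up to a constant factor.

\begin{proposition}
Let $m,n\ge2$ and $N:=m\wedge n$. There is $C>0$, depending only on $N$, such that for every $\xi\in\R^{m\times n}\setminus\{0\}$
\[
h^\qc(\xi)=|\xi|\quad\text{if }\sigma_2^2\ge C\sigma_1,\qquad
h^\qc(\xi)<|\xi|\quad\text{if }\sigma_2^2\le\sigma_1/C.
\]
\end{proposition}

\begin{proof}
We may assume that $\xi$ is diagonal, with entries $\sigma_1,\dots,\sigma_N$. For a matrix $\eta$ we denote by $\eta''$ the collection of its entries outside the block $\eta'$.

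Assume first that $\sigma_2^2\ge C\sigma_1$. By Proposition~\ref{p:ode}, the ratio $b_P/a_P$ takes every value in $(0,1]$, and $S:=\sup b_P^2/a_P$ is finite. Thus $(\sigma_1,\sigma_2)=\lambda P(t)$ for some $t$ and some $\lambda\ge C/S$. Let $\theta:=|\xi'|/|\xi|\ge N^{-1/2}$, and consider the quasiconvex function
\[
G(\eta):=\theta\lambda F(\eta'/\lambda)+\frac{\xi''\cdot\eta''}{|\xi|}.
\]
By Lemma~\ref{l:Phi}(ii) and the Cauchy--Schwarz inequality, $G(\eta)\le|\eta|$ for all $\eta$, and $G(\xi)=|\xi|$.

On $\Sigma$ the integrand in \eqref{e:Phi} is at most $(a_P-b_E)\,b_+$. Hence $\Phi\le a+b_+-\frac14$, and so $F(\eta')\le\sqrt2|\eta'|-\frac14$. If $C\ge2SN^{1/2}$, then $\theta\lambda\ge2$ and
\[
G(\eta)\le\sqrt2|\eta|-\frac{\theta\lambda}4\le\sqrt2|\eta|-\frac12\le|\eta|^2.
\]
Therefore $G\le h$, and $h^\qc(\xi)=|\xi|$.

Assume now that $\sigma_2^2\le\sigma_1/C$. If $|\xi|<1$, then already $h(\xi)<|\xi|$. Otherwise $1\le\sigma_1^2+N\sigma_1/C$, which gives $\sigma_1\ge\frac12$ if $C\ge N$. By rank-one convexity, $h^\qc(\xi)$ is at most the average of $h^\qc$ over the $2^{N-1}$ matrices obtained by replacing each $\sigma_j$, $j\ge2$, with $0$ or $2\sigma_j$. All these matrices have norm at most $\sigma_1+2N/C$. One of them is $D(\sigma_1,0)$, where $h^\qc=\sigma_1-\frac14$. Thus
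\[
h^\qc(\xi)\le\sigma_1+\frac{2N}C-2^{-N-1}<\sigma_1\le|\xi|
\]
for $C$ large enough.
\end{proof}

\end{document}
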